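\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{A universal area gap and the order of the diameter gap\\ for hyperbolic monotiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the tile in a monohedral polygonal tiling of a closed
hyperbolic surface has area at least $\pi/903$. No condition is placed on
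the number of sides or on the vertices. The bound holds more generally when
the tiles have the same angles after complementary pairs are cancelled, and
in that class it is attained on every closed hyperbolic surface. We also
prove that the least diameter of an $n$-gonal monotile of the hyperbolic
plane has order exactly $1/n$; the previous lower bound was doubly
exponentially small. Both results come from one gap estimate for integer
angle relations, which is uniform in the number of angles. The area bound
extends to piecewise $C^1$ tiles, with cusps allowed.
\end{abstract}

\section{Introduction}

Can a closed hyperbolic surface be cut into arbitrarily many congruent
polygons? We show that it cannot: the number of pieces is at most
$1806|\chi|$. We also determine, up to a constant factor, how small the
diameter of an $n$-gonal monotile of $\HH$ can be.

For tilings with a tile-transitive symmetry group, Siegel's
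theorem~\cite{siegel} gives the optimal area bound $\pi/42$. Without
symmetry, the best bounds we know of are those of Liao and Wang~\cite{LW}.
Put
\begin{equation}\label{eq:B}
 B_0=1,\qquad B_{j+1}=B_j(2B_j+1),
\end{equation}
so that $B_1,\ldots,B_4$ are $3,21,903,1631721$, and let
$\varepsilon_n=1/B_{\lceil n/2\rceil+1}$. They prove that an $n$-gonal
monotile has area at least $\pi\varepsilon_n$ on a closed surface, and
diameter greater than $\varepsilon_n/(2n-4)$ in the plane. Both bounds decay
doubly exponentially in $n$.

Their bounds become uniform under an extra hypothesis. A tiling is
\emph{vertex-proper} if each corner lies in at least three tiles, as happens
for convex tiles. For such tilings they obtain area at least $\pi/1631721$
on closed surfaces and diameter greater than $7.6\times10^{-8}$ in the
plane. In the other direction, they realise an idea of Zare by plane
monotiles with $2q+3$ sides and diameter less than $3/q$.

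\subsection{The two main theorems}

The curvature is always $-1$. A \emph{polygon} is an embedded closed disc
bounded by finitely many geodesic segments, and straight angles are not
counted as corners. Tilings need not be edge-to-edge. On a closed surface,
tiles are called congruent when their lifts to $\HH$ are congruent.
Reflections are allowed, and surfaces may be nonorientable.

\begin{definition}[Reduced list]
List the interior angles of a polygon, divided by $\pi$. Two entries are
\emph{complementary} if their sum is $2$. Deleting complementary pairs
until none remains gives the \emph{reduced list}, a multiset independent of
the choices made.
\end{definition}

\begin{theorem}[Diameter bounds in the hyperbolic plane]\label{thm:plane}
Let $P$ be an $n$-gon with $\rho$ reflex angles whose congruent copies tile
$\HH$.
\begin{enumerate}
\item We have
\[
 \diam(P)>\frac1{904\min\{n-2,\,2\rho+4\}}.
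\]
If the tiling is vertex-proper, then $\diam(P)>1/3616$.
\item The infimum $d_n$ of the diameters of $n$-gonal monotiles of $\HH$
satisfies
\[
 \frac1{904(n-2)}\le d_n\le\log\frac{n-2}{n-3}<\frac1{n-3}
 \qquad(n\ge4).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Area bounds on closed hyperbolic surfaces]\label{thm:closed}
Let $S$ be a closed hyperbolic surface of Euler characteristic $\chi$.
\begin{enumerate}
\item Suppose that $S$ is tiled by $f$ congruent polygons, or more
generally by $f$ polygons with the same reduced list. Then their common
area $a$ satisfies
\[
 a\ge\frac\pi{903},\qquad\text{equivalently}\qquad f\le-1806\chi.
\]
\item The surface $S$ has a tiling by exactly $-1806\chi$ polygons, each
with reduced list $(\frac23,\frac27,\frac2{43})$ and area $\pi/903$.
\end{enumerate}
\end{theorem}

Thus the bound that \cite{LW} gives for triangles and quadrilaterals holds
for all polygons. The tiles in part 2 are not claimed to be congruent. For
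congruent tiles the best constant lies between $\pi/903$ and $\pi/42$, and
we do not determine it.

\subsection{Notation and proof mechanism}

Let $x=(x_1,\ldots,x_n)$ be the list of angles of a polygon of area $a$,
divided by $\pi$. The Gauss--Bonnet formula is
\begin{equation}\label{eq:GB}
 \sum_i x_i=n-2-\frac a\pi .
\end{equation}
Deleting a complementary pair lowers both sides by $2$. Hence
\eqref{eq:GB} also holds for the reduced list, with its length in place of
$n$. We write $|v|$ for the coordinate sum of a nonnegative vector and
$\one$ for the all-ones vector.

For $x\in(0,2)^n$, a \emph{relation} is a vector $v\in\ZZ_{\ge0}^n$ with
$v\cdot x=2$, and $|v|$ is its \emph{degree}. A vector
$y\in\RR_{\ge0}^n$ is a \emph{cover} of $x$ if $v\cdot y\ge2$ for every
relation $v$. It is a \emph{proper cover} if this holds for the relations
of degree at least three.

A \emph{vertex} of a tiling is a corner of some tile. If $q$ counts the
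labelled corners at a vertex, then $q\cdot x$ is $2$ or $1$; the second
case occurs when a side passes through the vertex. So $q$ or $2q$ is a
relation, and every cover satisfies
\begin{equation}\label{eq:star}
 q\cdot y\ge q\cdot x.
\end{equation}
In a vertex-proper tiling these relations have degree at least three, so
\eqref{eq:star} holds for proper covers as well.

Both lower bounds follow by summing \eqref{eq:star} for a cover with
$|y|\le n-2-1/903$. Two new ingredients provide such a cover. First, a
cover of the reduced list extends across each cancelled pair with no loss.
Second, a reduced list has only relations of degree at least three, and for
these the gap $1/903$ holds in every dimension.

\subsection{Related work and organisation}

The use of packing and covering programs for this problem is due to Liao
and Wang~\cite{LW}. We quote their integer estimate as Lemma~\ref{lem:LW},
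and our Lemma~\ref{lem:square} refines their method of combining a
determinant bound with a product comparison. The comparison is of the kind
used by Soundararajan~\cite{sound} for Egyptian fractions. The case of at
least seven angles is in essence the Euler count of Li, Wang, Wu and
Yan~\cite{LWWY}.

Signed counts of convex and reflex corners are a familiar tool for
monohedral tilings; see for instance~\cite{NV}. The extension in
Lemma~\ref{lem:cancel} is modelled on the subadditive symmetric functions
of Gomory and Johnson~\cite{GJ}. Rounding a feasible point, as in
Section~\ref{sec:square}, is standard in bin packing~\cite{FS}. The
exponential weights in Section~\ref{sec:plane} follow Patterson's use of
Poincar\'e series near the critical exponent~\cite{patterson}.

Section~\ref{sec:cancel} treats cancellation and Section~\ref{sec:gap} the
integer estimate. The lower bounds are proved in Sections~\ref{sec:plane}
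and~\ref{sec:closed}, and the examples are constructed in
Section~\ref{sec:examples}. Section~\ref{sec:ext} covers curved tiles and
the remaining questions.

\section{Cancellation of complementary angles}\label{sec:cancel}

At a vertex, the gap left by a reflex angle $2-t$ is filled by angles of
total size $t$. The same angles can replace an angle $t$ in any other
relation. This observation gives the following lemma.

\begin{lemma}[Extension of covers]\label{lem:cancel}
Let $y$ be a cover of $x\in(0,2)^n$, and let $0<t<1$. There is
$c\in[0,2]$ such that $(y,c,2-c)$ is a cover of $(x,t,2-t)$.
\end{lemma}
\begin{proof}
Put
\[
 c=\min\bigl(\{2\}\cup\{u\cdot y:u\in\ZZ_{\ge0}^n,\ u\cdot x=t\}\bigr).
\]
Let $(v,i,j)$ be a relation of $(x,t,2-t)$. We must show that
$v\cdot y+ic+j(2-c)\ge2$. Since $2-t>1$, we have $j\le1$.

If $j=1$, then $v\cdot x+it=t$. Either $i=1$ and $v=0$, or $i=0$ and
$v\cdot y\ge c$. The inequality holds in both cases.

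Let $j=0$. The inequality is clear if $i=0$, or if $i\ge1$ and $c=2$.
Otherwise $c=u\cdot y$ for some $u$ with $u\cdot x=t$. Then $v+iu$ is a
relation of $x$, so $v\cdot y+ic=(v+iu)\cdot y\ge2$.
\end{proof}

A reduced list has all entries less than $2$, no entry $1$, and no
complementary pair. It therefore has no relation of degree one or two, and
\begin{equation}\label{eq:reduced}
 \text{every proper cover of a reduced list is a cover.}
\end{equation}

\section{A uniform integer gap}\label{sec:gap}

Define $\gamma_m=1/903$ for $m\le6$ and $\gamma_m=(m-6)/3$ for $m\ge7$.
This section proves the following estimate.

\begin{proposition}[Uniform gap]\label{prop:gap}
Every $x\in(0,2)^m$ with $|x|<m-2$ has a proper cover $y$ with
$|y|\le m-2-\gamma_m$.
\end{proposition}

The main difficulty is $m=5$, where the estimate of \cite{LW} gives only
$1/1631721$.

\subsection{Three preliminary estimates}

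\begin{lemma}[{Liao and Wang \cite[Lemma 4]{LW}}]\label{lem:LW}
Let $T$ be a finite nonnegative integer matrix with $k$ columns, and let
$b$ have entries in $\{1,2\}$. Suppose that $\{y\ge0:Ty\le b\}$ is bounded,
and that the maximum $\mu$ of $|y|$ on it is less than a positive integer
$\ell$. Then
\[
 \ell-\mu\ge1/B_j,\qquad j=\max\{0,\,k-\lfloor\ell/2\rfloor\}.
\]
\end{lemma}

The next comparison also appears in the proof of that lemma.

\begin{lemma}[Product comparison]\label{lem:product}
Let $x_1\ge\cdots\ge x_k>0$ and $z_1,\ldots,z_k>0$ have the same sum.
If $S_j=\sum_{i\le j}(x_i-z_i)\le0$ for all $j$, then
$\prod x_i\ge\prod z_i$.
\end{lemma}
\begin{proof}
We have
$\sum_i\log(x_i/z_i)\ge\sum_i(x_i-z_i)/x_i
=\sum_{j<k}S_j(x_j^{-1}-x_{j+1}^{-1})\ge0$.
\end{proof}

\begin{lemma}[Determinant bounds]\label{lem:det}
Let $C$ be a nonnegative $k\times k$ matrix, and let $x\in(0,2)^k$ satisfy
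$Cx=2\one$. Then $|\det C|\prod_jx_j\le2^k$. If column $i$ consists of
$r\ge1$ ones and $k-r$ zeros, then
\[
 |\det C|\prod_{j\ne i}x_j\le(2-x_i)^{r-1}2^{k-r}.
\]
\end{lemma}
\begin{proof}
Multiplying each column $j$ by $x_j$ makes all row sums $2$. A determinant
is at most the product of the $\ell^1$ norms of the rows, which gives the
first bound.

For the second, take $i=1$, put $b=2-x_1$, and scale only the other
columns. There are then $r$ rows $(1,bp_t)$ and $k-r$ rows $(0,2p_t)$,
where the $p_t$ are probability vectors in $\RR^{k-1}$. The determinant
equals $b^{r-1}2^{k-r}$ times that of the rows $(1,p_t)$ and $(0,p_t)$. We
show that the latter has absolute value at most $1$. It is affine in each
$p_t$, so we may take the $p_t$ to be coordinate vectors. Two of them
coincide, and the corresponding rows differ by $0$ or $\pm(1,0,\ldots,0)$.
Expanding along this difference leaves a matrix whose rows are coordinate
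vectors.
\end{proof}

\subsection{Square systems with value below three}\label{sec:square}

A \emph{square system} $(C,x,w)$ of size $k$ consists of a nonsingular
$k\times k$ nonnegative integer matrix $C$ and strictly positive vectors
$x,w$ with
\[
 Cx=2\one,\qquad C^{\mathsf T}w=2\one.
\]
Then $|x|=|w|$, and we call this number the \emph{value}. Call $y\ge0$
\emph{feasible} if $Cy\le2\one$. Pairing with $w$ shows that
$|y|\le|x|$ for every feasible $y$.

All coordinates of $x$ and $w$ are at most $2$. If $w_t=2$, then every
column meeting row $t$ is the coordinate vector $e_t$. Since $C$ is
nonsingular, there is just one such column $j$, and $x_j=2$. The converse
follows by transposition. We call the system \emph{strict} if no
coordinate equals $2$. Thus $(C,x,w)$ is strict as soon as all $x_i<2$,
and then the transposed system $(C^{\mathsf T},w,x)$ is also strict.

\begin{lemma}[Gap for strict systems]\label{lem:square}
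Let a strict square system of size $k$ have value $3-\delta$, where
$\delta>0$. Then $\delta\ge1/21$ if $k=4$, and $\delta\ge1/903$ if $k=5$.
\end{lemma}
\begin{proof}
We treat the two sizes together. The result for $k=4$ is used in step (II),
which is needed only for $k=5$. We may assume $\delta<1/21$.

Order the coordinates so that $x_1\ge\cdots\ge x_k$, and put
$\Delta=|\det C|$. By Cramer's rule $\Delta\delta$ is a positive integer,
so
\begin{equation}\label{eq:cramer}
 \delta\ge1/\Delta.
\end{equation}
An equation of $Cx=2\one$ contains at most two terms greater than $2/3$,
counted with multiplicity. If $x_3>2/3$, the vector $(1,1,1,0,\ldots)$
would be feasible, although its sum is $3$. Hence $x_3\le2/3$.

\medskip\noindent\emph{(I) A coordinate equal to $1$.}
Suppose $x_i=1$, and fix $y_i=1$ in $Cy\le2\one$. The other $k-1$
variables satisfy inequalities with right sides $0$, $1$ or $2$. Those with
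right side $0$ contain no variable, because $x$ is positive. The maximum
coordinate sum of the remaining system is $2-\delta$. Lemma~\ref{lem:LW}
gives $\delta\ge1/B_{k-2}$, as required.

\medskip\noindent\emph{(II) The smallest coordinate when $k=5$.}
We claim that
\begin{equation}\label{eq:face}
 x_1+x_2+x_3+x_4\le3-\tfrac1{21}.
\end{equation}
Let $C'$ consist of the first four columns of $C$. Let $y$ maximise $|y|$
subject to $y\ge0$ and $C'y\le2\one$. Then $\mu'=|y|<3$, and it suffices
to prove $\mu'\le3-1/21$. If $y$ has a zero coordinate, this is
Lemma~\ref{lem:LW} for three variables.

Suppose $y$ is positive. By complementary slackness, $2\one$ is a positive
combination of linearly independent rows of $C'$ that are tight at $y$.
Pairing with $y$ shows that the weights sum to $\mu'$. It also shows that
$\mu'$ is the largest total weight of a nonnegative combination of these
rows bounded by $2\one$. If there are at most three rows, apply
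Lemma~\ref{lem:LW} with the weights as variables.

Four rows form a square system of value $\mu'$ with vector $y$, and we
need only check that it is strict. If $y_i=2$, every row of $C$ meeting
column $i$ has the form $e_i+ce_5$, where $c$ is determined by $Cx=2\one$.
There is then exactly one such row $t$, and $w_t=2$. This contradicts the
strictness of $(C,x,w)$, and proves \eqref{eq:face}.

\medskip\noindent\emph{(III) A coordinate greater than $1$.}
Suppose $x_1=2-b$ with $0<b<1$. The first column has entries $0$ and $1$.
It contains at least two ones, since no $w_t$ equals $2$.
Lemma~\ref{lem:det} gives
\begin{equation}\label{eq:reflexdet}
 \Delta\,x_2\cdots x_k\le2^{k-2}b.
\end{equation}

Let $J$ be a set of indices $j\ge2$ with $x_j>b$. The rows meeting the
first column vanish on $J$. So any feasible vector supported on $J$ stays
feasible when its first coordinate is raised to $2$, and its sum on $J$ is
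less than $1$. By Lemma~\ref{lem:LW}, a single such $x_j$ is at most $2/3$,
and two of them sum to at most $20/21$. Together with $x_3\le2/3$, this
shows that
\begin{equation}\label{eq:prefix}
 x_2\le\max\{b,\tfrac23\},\qquad
 x_2+x_3\le\begin{cases}b+\frac23,&x_3\le b,\\[2pt]
 \frac{20}{21},&x_3>b.\end{cases}
\end{equation}
Also $x_2+\cdots+x_k=1+b-\delta$.

Let $k=4$. If $x_3>b$, all rows meeting the first column would equal the
same vector $e_1+ce_4$. Hence $x_3\le b$. Apply Lemma~\ref{lem:product}
with $z$ consisting of $b,\frac23$ in decreasing order, followed by
$\frac13-\delta$. We obtain $x_2x_3x_4\ge\frac23b(\frac13-\delta)$. Now
\eqref{eq:cramer} and \eqref{eq:reflexdet} give
$6\delta\ge\frac13-\delta$, that is, $\delta\ge1/21$.

Let $k=5$. By \eqref{eq:face}, $x_2+x_3+x_4\le b+\frac{20}{21}$. In view of
\eqref{eq:prefix}, we may take $z$ to consist of $b,\frac23,\frac27$ in
decreasing order, followed by $\frac1{21}-\delta$. Thus
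$x_2x_3x_4x_5\ge\frac4{21}b(\frac1{21}-\delta)$, and
\begin{equation}\label{eq:903}
 \Delta\le\frac{42}{\frac1{21}-\delta}.
\end{equation}
With \eqref{eq:cramer} this gives $43\delta\ge1/21$, that is,
$\delta\ge1/903$.

\medskip\noindent\emph{(IV) All coordinates less than $1$.}
Every row of $C$ now has sum at least $3$, so $3|w|\le2k$. For $k=4$ this
gives $\delta\ge1/3$ and completes the proof.

Let $k=5$. Steps (I) and (III) also apply to the transposed system. We may
therefore assume that all $w_t<1$ as well, so that every column of $C$ has
sum at least $3$.

\medskip\noindent\emph{(V) The case $x_2\le2/3$.}
The vector $y=(1,\frac23,\frac23,\frac23,0)$ has sum $3$, so some row
takes a value greater than $2$ on it. That row dominates a nonnegative
integer vector $u$ with $u_5=0$ and
\[
 (u_1,\,u_2+u_3+u_4)=(3,0),\ (2,1),\ (1,2)\text{ or }(0,4).
\]
In these four cases $u\cdot y-2$ equals $1,\frac23,\frac13,\frac23$, and
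the entries of $u$ are at most $3,2,2,4$, respectively. The differences
$y_i-x_i$ for $i\le4$ are nonnegative and sum to $x_5+\delta$. Since
$u\cdot x\le2$, it follows that $x_5+\delta\ge1/6$.

Lemma~\ref{lem:product}, with
$z=(1,\frac23,\frac23,\frac12,\frac16-\delta)$, gives
$\prod x_i\ge\frac29(\frac16-\delta)$. By Lemma~\ref{lem:det} and
\eqref{eq:cramer}, we have $144\delta\ge\frac16-\delta$, so
$\delta\ge1/870$.

\medskip\noindent\emph{(VI) The case $x_2>2/3$.}
Write $x_1=1-\alpha$, $x_2=1-\beta$ and $s=\alpha+\beta$, where
$0<\alpha,\beta<1/3$. We claim that
\begin{equation}\label{eq:twobig}
 \Delta\,x_3x_4x_5\le8+28s.
\end{equation}
If the first column has only entries $0$ and $1$, it has at least three
ones. Lemma~\ref{lem:det} then gives
$\Delta\,x_3x_4x_5\le4(1+\alpha)^2/x_2\le6+14\alpha$, which suffices. The
same argument applies to the second column.

Otherwise $C$ has one row beginning with $(2,0)$ and one beginning with
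$(0,2)$. Multiply the last three columns by $x_3,x_4,x_5$. The last three
entries of a row beginning with $(p,q)$ then sum to
$2-p(1-\alpha)-q(1-\beta)$. For the two chosen rows these sums are
$2\alpha$ and $2\beta$. Use those rows to clear the first two entries of
the other three. A row that began with $(p,q)$ now has $\ell^1$ norm at
most
\[
 2-p(1-2\alpha)-q(1-2\beta)
 \le2\left(\tfrac12+\alpha\right)^p\left(\tfrac12+\beta\right)^q,
\]
by Bernoulli's inequality. Since the column sums are at least $3$, the
three rows have $\sum p\ge1$ and $\sum q\ge1$. The pivot determinant is
$4$, so
\[
 \Delta\,x_3x_4x_5\le8(1+2\alpha)(1+2\beta)\le8(1+s)^2\le8+28s.
\]
This proves \eqref{eq:twobig}.

Finally, $x_3\le\frac23$, and $x_3+x_4\le\frac{20}{21}+s$ by
\eqref{eq:face}. Lemma~\ref{lem:product}, with
$z=(\frac23,\frac27+s,\frac1{21}-\delta)$, gives
\[
 x_3x_4x_5\ge\frac{8+28s}{42}\left(\frac1{21}-\delta\right).
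\]
Hence \eqref{eq:903} holds again, and $\delta\ge1/903$.
\end{proof}

\subsection{Proof of the uniform gap}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
The hypothesis forces $m\ge3$. For $m\ge7$ take $y=\frac23\one$.

Let $m\le6$, and let $\mu$ be the least value of $|y|$ over proper covers.
Since $x$ is itself a cover, $\delta=m-2-\mu$ is positive. There are
finitely many relations, and linear-programming duality gives
\[
 \mu=\max\Bigl\{\sum_v w_v:\ w_v\ge0,\ \sum_vw_vv\le2\one\Bigr\},
\]
where $v$ runs over the relations of degree at least three. If there are
none, then $\mu=0$ and we are done. Otherwise choose a maximising vertex
$w$. Its support consists of $k\le m$ linearly independent relations.

If $m\le4$, or if $m=5$ and $k\le4$, apply Lemma~\ref{lem:LW} to these $k$
variables with $\ell=m-2$. It gives $\delta\ge1/B_3=1/903$.

If $m=k=5$, all five constraints are tight at $w$. The five relations,
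together with $x$ and $w$, form a square system of value $\mu$. It is
strict because $x_i<2$ for all $i$, so Lemma~\ref{lem:square} applies.

Let $m=6$. Put $W=\sum_{|v|\ge4}w_v$ and $u=2\one-\sum_{|v|=3}w_vv\ge0$.
Then
\[
 4W\le|u|=12-3(\mu-W)=3\delta+3W,
\]
so $|u|\le12\delta$. The vector $\one$ is not in the span of the relations
of degree three. Indeed, if $\one=\sum c_vv$, then pairing with $\one$
gives $\sum c_v=2$, and pairing with $x$ gives $|x|=4$, which is excluded.

Replace each relation of the form $3e_i$ by $e_i$. The span is unchanged,
and it is now generated by integer vectors of Euclidean length at most
$\sqrt5$. By Cramer's rule, its orthogonal complement is spanned by integer
vectors whose entries are, up to sign, zero or minors of order at most
five. One such vector $\kappa$ has $\kappa\cdot\one\ne0$. Hadamard's
inequality gives $|\kappa_i|\le5^{5/2}<56$. Therefore
\[
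 2\le|\kappa\cdot2\one|=|\kappa\cdot u|\le55\cdot12\delta,
\]
and $\delta\ge1/330$.
\end{proof}

\section{Explicit diameter bounds in the plane}\label{sec:plane}

Let the $n$-gon $P$, with angle list $x$, area $a$ and diameter $D$, tile
$\HH$. The tiling is locally finite, by comparison of areas. Label the
corners $p_1(T),\ldots,p_n(T)$ of each tile $T$ by a congruence with $P$.

\begin{lemma}[Weighted star count]\label{lem:weights}
If $y\ge0$ satisfies \eqref{eq:star} at every vertex, then
$|x|\le e^D|y|$.
\end{lemma}
\begin{proof}
Fix a point $o$ and a number $s>1$. The function $h(p)=e^{-s\,d(o,p)}$ is
integrable on $\HH$. Put $h_T=\min_Th$ and $H=\sum_Th_T$. Then
$0<H\le a^{-1}\int h<\infty$, and $h_T\le h\le e^{sD}h_T$ on $T$. Multiply
\eqref{eq:star} at each vertex $p$ by $h(p)$, sum, and regroup by tiles:
\[
 |x|H\le\sum_T\sum_ix_ih(p_i(T))
 \le\sum_T\sum_iy_ih(p_i(T))\le e^{sD}|y|H.
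\]
Divide by $H$ and let $s\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}, part 1]
Let the reduced list have length $m=n-2p$, so that $p\le\rho$. By
\eqref{eq:GB}, Proposition~\ref{prop:gap} applies to it. Using
\eqref{eq:reduced} and then Lemma~\ref{lem:cancel} $p$ times, we obtain a
cover $y$ of $x$ with $|y|\le n-2-\gamma_m$. For a vertex-proper tiling we
instead apply Proposition~\ref{prop:gap} to $x$ itself, and set $m=n$ and
$p=0$.

In both cases, Lemma~\ref{lem:weights} gives
$e^{-D}(n-2-a/\pi)\le n-2-\gamma_m$. Since $P$ lies in a ball of radius
$D$, we have $a/\pi\le2(\cosh D-1)=e^D(1-e^{-D})^2$. Hence
\begin{equation}\label{eq:plane}
 \gamma_m\le(n-2)(1-e^{-D})+(1-e^{-D})^2<(n-2)D+D^2.
\end{equation}

Put $N=\min\{n-2,2p+4\}\ge1$, and suppose $D\le1/(904N)$. If $m\le6$, then
$N=n-2$, and the right side of \eqref{eq:plane} is at most
$1/904+1/904^2<1/903$. If $m\ge7$, then $n-2=N+m-6$, and the right side is
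at most $(m-5)/904+1/904^2<(m-6)/3$. Both contradict \eqref{eq:plane}.
Thus $D>1/(904N)$, which gives both assertions.
\end{proof}

\section{Explicit area bounds on closed surfaces}\label{sec:closed}

\begin{proof}[Proof of Theorem~\ref{thm:closed}, part 1]
Let $x^0$ be the common reduced list, of length $m$. By \eqref{eq:GB} every
tile has area $a=\pi(m-2-|x^0|)>0$. Proposition~\ref{prop:gap} and
\eqref{eq:reduced} give a cover $y^0$ of $x^0$ with
$|y^0|\le m-2-1/903$.

Split the corners of each tile into a labelled copy of $x^0$ and
complementary pairs. Suppose there are $K$ such pairs in the whole tiling.
Append them all to $x^0$, each with its own two labels, to form a list $x$.
By Lemma~\ref{lem:cancel}, $y^0$ extends to a cover $y$ of $x$ whose
entries on each appended pair sum to $2$.

Now sum \eqref{eq:star} over all vertices. Each label of $x^0$ occurs $f$
times and each appended label occurs once, so
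\[
 f|y^0|+2K\ge f|x^0|+2K.
\]
Therefore $a/\pi=m-2-|x^0|\ge1/903$. The bound on $f$ follows from
$fa=-2\pi\chi$.
\end{proof}

A ball of radius $r$ in $S$ has area at most $2\pi(\cosh r-1)$. So each
tile also has diameter at least $\arcosh(1+1/1806)$ in $S$.

\section{Tiles of small diameter and of least area}\label{sec:examples}

\subsection{Half of Zare's tile}

We cut the geodesic version of Zare's tile from \cite[Section 7]{LW} along
its axis of symmetry, and let its width tend to zero.

\begin{proof}[Proof of Theorem~\ref{thm:plane}, part 2]
The lower bound follows from part 1. For the upper bound, put $q=n-3\ge1$
and $r=(q+1)/q$, and choose $\eta>0$ with $\sqrt{1+\eta^2}<r$. Let
$\varphi$ be the $2\eta$-periodic function equal to
$\sqrt{1+\eta^2-(t-\eta)^2}$ on $[0,2\eta]$. Its graph is a chain of
geodesic arcs in the upper half-plane. Define the polygon
\[
 P_\eta=\{(t,u):0\le t\le(q+1)\eta,\ \ \varphi(t)\le u\le r\varphi(t/r)\}.
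\]
The lower graph is symmetric about the lines $t\in\eta\ZZ$, and the upper
graph about the lines $t\in r\eta\ZZ$. Since $(q+1)\eta=qr\eta$, both are
symmetric about the vertical sides of $P_\eta$. Repeated reflection in
these sides therefore tiles the band between the graphs. The images of the
band under dilation by the powers of $r$ tile $\HH$.

Besides its four end corners, $P_\eta$ has $\lfloor q/2\rfloor$ lower
corners and $\lfloor(q-1)/2\rfloor$ upper corners. The total is $q+3=n$. As
$\eta\to0$, the polygon shrinks to the vertical segment between heights $1$
and $r$. Its diameter thus tends to $\log r=\log\frac{n-2}{n-3}$.
\end{proof}

\subsection{Tiles of area $\pi/903$}

Let $A$ be the free abelian group on symbols $[t]$, $0<t<1$, and set
$[-t]=-[t]$. A polygon $T$ with angle list $x$ has the class
$\langle T\rangle=\sum_i[1-x_i]$, which determines its reduced list. The
homomorphism $\sigma\colon A\to\RR$ with $\sigma[t]=t$ satisfies
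$\sigma\langle T\rangle=2+\Area(T)/\pi$.

\begin{lemma}[Transfer across an edge]\label{lem:transfer}
Let two tiles $T,T'$ share a segment, and let $c\in\ker\sigma$. A
modification near an interior point of the segment replaces their classes
by $\langle T\rangle+c$ and $\langle T'\rangle-c$.
\end{lemma}
\begin{proof}
The kernel is generated by the elements $[u]+[v]-[u+v]$ with $u,v>0$ and
$u+v<1$. Indeed, modulo these elements, $t\mapsto N[t/N]$ for large $N$ is
a well-defined homomorphism on $\RR$ inverse to $\sigma$. It suffices to
treat one generator, since exchanging $T$ and $T'$ changes the sign.

Take $s$ slightly less than $(u+v)/2$. There are a convex quadrilateral and
a triangle with angle lists $(s,s,1-u,1-v)$ and $(s,s,1-u-v)$, each
circumscribed about a circle \cite[Section 7.16]{beardon}. Both have area
$\pi(u+v-2s)$. As $s\to(u+v)/2$ their inradii tend to zero while their
angles stay bounded below, so their diameters tend to zero.

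Place their bases, the sides between the two angles $s$, on disjoint parts
of the segment. Move the quadrilateral from $T'$ to $T$, and the triangle
from $T$ to $T'$. The class of $T$ changes by
\[
 \bigl([u]+[v]-2[s]\bigr)+\bigl(2[s]-[u+v]\bigr)=[u]+[v]-[u+v].
\]
The class of $T'$ changes by the opposite amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}, part 2]
Put $f=-1806\chi$. The surface has a simplicial triangulation with $f$
vertices: take a connected sum of $7$-vertex tori or of $6$-vertex
projective planes, and subdivide triangles. The dual map has $f$ faces,
each an embedded closed disc. Its vertices are trivalent, and their number
is
\[
 2(f-\chi)=\frac f3+\frac{5f}7+\frac{41f}{43}.
\]
Divide them into groups, with $f/p$ groups of $p-2$ vertices for each
$p\in\{3,7,43\}$. At the $j$th vertex of such a group prescribe the angles
\[
 \frac2p,\qquad\frac{2j}p,\qquad2-\frac{2(j+1)}p\qquad(1\le j\le p-2),
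\]
in units of $\pi$. They are positive, different from $1$, and sum to $2$.
Draw the map on $S$ with piecewise geodesic edges and these angles.

A tile can pass to a neighbour any amount of area smaller than its own. To
do so, cut out a polygonal disc that meets its boundary only in a segment
of a common edge. This does not affect the trivalent vertices. Finitely
many small transfers, along a spanning tree of the adjacency graph, make
every area equal to $-2\pi\chi/f=\pi/903$.

We next compute the sum of the classes of the tiles. A bend in an edge
contributes a complementary pair, and hence zero. The contribution of one
group telescopes:
\[
 \sum_{j=1}^{p-2}\Bigl(\bigl[1-\tfrac2p\bigr]+\bigl[1-\tfrac{2j}p\bigr]
 -\bigl[1-\tfrac{2(j+1)}p\bigr]\Bigr)=p\bigl[1-\tfrac2p\bigr].
\]
Thus $\sum_T\langle T\rangle=f\tau$, where
$\tau=[\frac13]+[\frac57]+[\frac{41}{43}]$. Since $\sigma(\tau)=2+1/903$,
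each difference $\langle T\rangle-\tau$ lies in $\ker\sigma$, and these
differences sum to zero. Apply Lemma~\ref{lem:transfer} along the spanning
tree, working inwards from its leaves. Every class becomes $\tau$, which is
the class of the reduced list $(\frac23,\frac27,\frac2{43})$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Curved sides and cusps}

A \emph{curved tile} is an embedded closed disc bounded by finitely many
regular $C^1$ arcs. Its angle at a boundary point, divided by $\pi$, is
twice its area density there. The corners are the finitely many points
where this number differs from $1$. We allow cusps, where it is $0$ or $2$,
and define reduced lists as before. The fixed-corner bounds of
\cite[Section 8.1]{LW} were proved for $C^2$ arcs without cusps.

\begin{theorem}\label{thm:curved}
If a closed hyperbolic surface is tiled by $f$ curved tiles with the same
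reduced list, then $f\le-1806\chi$. In particular, congruent curved tiles
have area at least $\pi/903$.
\end{theorem}
\begin{proof}
At each boundary point the angles of the incident tiles sum to $2$. A
boundary point that is not a vertex therefore lies in exactly two tiles,
and this pair is constant along an arc between vertices. Every tile
boundary contains a vertex, since otherwise two tiles would form a sphere.
So the tiling is a finite cell decomposition, with $V$ vertices and $E$
edges, say.

At a vertex lying in $d$ tiles, the quantities $1-(\text{angle})$ sum to
$d-2$. Their total over all vertices is $2E-2V=2f-2\chi$. Straight angles
and complementary pairs contribute zero, so the common reduced list $x^0$,
of length $m$, satisfies
\[
 |x^0|=m-2+2\chi/f<m-2.
\]
This replaces \eqref{eq:GB}. If there are no cusps, the argument of
Section~\ref{sec:closed} now gives $-2\chi/f\ge1/903$.

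In general, a vertex with an angle $2$ has only one such angle, and has at
least one angle $0$. So angles $0$ are at least as numerous as angles $2$,
and $x^0$ contains no $2$. Replace its zeros by positive numbers small
enough that the list stays reduced with sum less than $m-2$. Take a cover
$y^0$ of this list with $|y^0|\le m-2-1/903$, and extend it over the
cancelled pairs that are not cusps.

At each vertex the corners other than cusps have angle sum $0$, $1$ or $2$,
so they satisfy \eqref{eq:star}. Summing over these corners gives
$|x^0|\le|y^0|$, and again $-2\chi/f\ge1/903$.
\end{proof}

\subsection{Remaining questions}

The $(2,3,7)$ triangle, of area $\pi/42$, tiles the Klein quartic. We know
no smaller monotile of a closed hyperbolic surface, and we have not been
able to decide whether one exists. By Theorem~\ref{thm:closed}, an
improvement of $\pi/903$ for congruent tiles must use more than the reduced
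list, for example the side lengths.

Theorem~\ref{thm:plane} fixes the order of $d_n$ but leaves open whether
$nd_n$ converges. Finally, our proof needs finitely many corners, and it
does not cover tiles bounded by arbitrary Jordan curves.

\end{document}
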